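\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathsf n}
\newcommand{\X}{\bar X}
\newcommand{\un}{\underline}
\newcommand{\wick}[1]{{:}#1{:}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Decreasing step approximation of a stationary fractional
diffusion: convergence, limit laws and optimal rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler scheme with decreasing step of an elliptic, mean-reverting
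equation driven by a multiplicative fractional noise with Hurst index $H>1/2$.
No contraction property is assumed. We prove that the occupation measures of
the scheme converge almost surely to the law of the stationary solution, and we
determine the limit law of the error for marginal test functions. The error is
the sum of a fluctuation, which is Gaussian or of Hermite type, and of a bias,
which is a derivative of the invariant distribution with respect to the drift.
This yields the optimal steps and the exact optimal rate of the algorithm.
\end{abstract}

\noindent\textit{AMS classification (2020)}: 60G22, 60H35, 60F05, 60G10, 65C05.

\section{Introduction}

Lamberton and Pag\`es \cite{LP} showed that the invariant distribution of a
Brownian diffusion can be computed by averaging along one path of an Euler
scheme with decreasing step. They also described the error. It obeys a centered
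Central Limit Theorem (CLT) when the steps decrease quickly, it is dominated by
a bias when they decrease slowly, and the best rate, $n^{-1/3}$ after $n$
iterations, is reached at the transition. The CLT was extended to path
functionals in \cite{PP}. No contraction of the flow is needed for these results.

Much less is known for the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_t\in\R^d,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst index
$H$. Its stationary solution was constructed in \cite{Ha,HO}. For additive
noise, Cohen and Panloup \cite{CP} studied the almost sure convergence of the
decreasing step algorithm, and error bounds are given in \cite{PTV} when the
drift is contractive. For multiplicative noise, Cohen, Panloup and Tindel
\cite{CPT} work with a constant step and take two successive limits, without
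rate. For time averages of the exact solution with additive noise, upper bounds
can be found in \cite{ANPS,PP2}, and limit laws are known in the linear case,
where the solution is Gaussian (see \cite{GL}). To our knowledge, two questions
have remained open:
\begin{itemize}
\item Does the decreasing step algorithm converge when the noise is multiplicative?
\item What is the fractional counterpart of the error analysis of \cite{LP}?
\end{itemize}
We answer both for every $H\in(1/2,1)$. This is the natural range, since for
$H<1/2$ the Euler scheme with multiplicative noise fails in general to converge
even on a bounded interval. Equation \eqref{sde} is understood in the Young sense.

\medskip
Let us describe the algorithm. Let $(\gamma_n)_{n\ge1}$ be a nonincreasing
sequence of positive numbers with
\begin{equation}\label{steps}
\gamma_n\to0,\qquad \Gamma_n:=\gamma_1+\dots+\gamma_n\to+\infty\qquad(\Gamma_0=0).
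\end{equation}
For $t\in[\Gamma_{n-1},\Gamma_n)$, put $\un t=\Gamma_{n-1}$ and
$\gamma(t)=\gamma_n$. The scheme starts from a point $\X_0\in\R^d$, is
continuous, and satisfies
\begin{equation}\label{euler}
\X_t=\X_{\un t}+(t-\un t)\,b(\X_{\un t})+\sigma(\X_{\un t})(B_t-B_{\un t}).
\end{equation}
Its functional and marginal occupation measures are
\[
\bar{\mathcal P}_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\,\delta_{\X_{\Gamma_{k-1}+\cdot}},
\qquad
\bar\nu_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\,\delta_{\X_{\Gamma_{k-1}}}.
\]

The Brownian proofs rest on the Poisson equation of the generator, and
\eqref{sde} has no generator on $\R^d$. One can add the past of the noise to the
state. But the resulting bound on the convergence to equilibrium, of order
$t^{-1/8+\varepsilon}$ \cite{Ha,DPT}, is not integrable, and the exponential
rate of \cite{LS} requires additive noise and a nearly contractive drift.
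Instead, we split the noise into two independent parts, $B=Y+Z$, where $Z$ is
made of independent smooth pieces on the intervals $[k,k+1]$. Given the
\emph{whole} path of $Y$, the solution at integer times is a Markov chain, and we
show that its Poisson equation has a $C^1$ solution. The error then splits into
a martingale, a functional of $Y$ which carries the long memory, and a
discretization term.

Several ingredients are due to others. The blockwise comparison of the scheme
with the exact solution restarted from it, and its use to identify the bracket
of the martingale, are techniques of \cite{PP}. Coupling of Markov chains in
Gaussian environments is studied in \cite{GR}. Measuring a rank by shifting the
input is the idea behind the power rank of Ho and Hsing \cite{HoH}. The three
regimes of fluctuations are those found in \cite{BM,DM,Ta} for functions of
Gaussian sequences. The leading error of the Euler scheme in finite horizon was
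identified in \cite{NN,HLN}.

\medskip
\noindent{\sc Notation.} We set $\alpha=2-2H\in(0,1)$ and $c_H=H(2H-1)$. The
columns of $\sigma$ are $\sigma_1,\dots,\sigma_d$. A dot denotes the Euclidean
product of vectors or tensors, and $|\cdot|$ the associated norm. The Wick
tensor powers of a centered Gaussian vector $\xi$ are written
$\wick{\xi^{\otimes q}}$. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, and
$\|\mu\|_{TV}$ is the total mass of $|\mu|$. The space $C_b^\infty$ consists of
the smooth functions which are bounded together with all their derivatives.
Positive constants $C$, $c$ may change from line to line.

\section{Main results}
\subsection{Assumptions and background}

The following assumptions hold throughout.

\smallskip
\noindent$\mathbf{(A_1)}$: $b$ is smooth, and $Db$ and $\sigma$ belong to $C^\infty_b$.

\noindent$\mathbf{(A_2)}$: there is $\kappa>0$ such that
$b(x)\cdot x\le C-\kappa|x|^2$ for all $x$.

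\noindent$\mathbf{(A_3)}$: $\sigma(x)$ is invertible for all $x$, and
$\sigma^{-1}$ is bounded.

\smallskip
Under these assumptions, Hairer and Ohashi \cite{HO} proved that \eqref{sde},
driven by a two-sided fBm, has an adapted stationary solution $X^*$, unique in
law. Adaptedness implies that $X_0^*$ can be realized as a function of
$(B_t)_{t\le0}$ and of an independent uniform variable. We denote by $\PP_\nu$
the law of $X^*$ on $C(\R_+,\R^d)$ and by $\nu$ the law of $X_0^*$.

If $v\in C_b^\infty(\R^d,\R^d)$, the drift $b+\sigma v$ satisfies the same
assumptions. Let $\nu_v$ be the corresponding stationary marginal. We shall use
the constant fields $v\equiv z\in\R^d$ and the field
\[
v_0=-\frac12\,\sigma^{-1}\sum_{i=1}^d(D\sigma_i)\sigma_i .
\]
Our test functions satisfy

\smallskip
\noindent$\mathbf{(C_f)}$: $f\in C^1(\R^d)$ and $|f(x)|+|\nabla f(x)|\le Ce^{C|x|}$.

\smallskip
\noindent For such a function, set
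\begin{equation}\label{response}
r_f(z)=\nu_z(f),\quad z\in\R^d,\qquad\qquad
\bb(f)=\frac{d}{d\eta}\,\nu_{\eta v_0}(f)\Big|_{\eta=0}.
\end{equation}
We prove below that $r_f$ is analytic near $0$ and that the derivative $\bb(f)$
exists (Propositions \ref{p:gauss} and \ref{p:bias}). Put $a_q=D^qr_f(0)/q!$.
The \emph{rank} of $f$ is
\[
m=\inf\{q\ge1:\ a_q\neq0\}\in\{1,2,\dots,\infty\}.
\]
Finally, if $q\alpha<1$, we define the tensor-valued Hermite variable of order
$q$ as the $L^2$-limit
\begin{equation}\label{hermite}
\mathsf H_q=\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}
\wick{\big(N(B_{(k+1)/N}-B_{k/N})\big)^{\otimes q}}
\end{equation}
(see Lemma \ref{l:poly}). Thus $\mathsf H_1=B_1$, and $\mathsf H_2$ is a
Rosenblatt variable when $d=1$.

\subsection{Statements}

\begin{theorem}\label{t:as}
For every nonincreasing step sequence satisfying \eqref{steps}, almost surely,
$\bar{\mathcal P}_n$ converges weakly to $\PP_\nu$ on $C(\R_+,\R^d)$.
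\end{theorem}

\begin{theorem}\label{t:rate}
Let $f$ be nonconstant, satisfy $\mathbf{(C_f)}$ and have rank $m$. Define a
normalization $\Sigma$ and a random variable $W$ as follows.
\begin{itemize}
\item If $m\alpha<1$: $\Sigma(T)=T^{1-m\alpha/2}$ and $W=a_m\cdot\mathsf H_m$.
\item If $m\alpha=1$: $\Sigma(T)=\sqrt{T\log T}$ and
$W\sim\mathcal N(0,2\,m!\,c_H^m|a_m|^2)$.
\item If $m\alpha>1$: $\Sigma(T)=\sqrt T$ and $W\sim\mathcal N(0,\tau_1^2+\tau_2^2)$.
The constants $\tau_1>0$ and $\tau_2\ge0$ are those of Propositions
\ref{p:mart} and \ref{p:gauss}, and they do not depend on the steps.
\end{itemize}
Let $(\gamma_n)$ be nonincreasing and satisfy \eqref{steps}, and put
$\Lambda_n=\sum_{k=1}^n\gamma_k^{2H}$.

\smallskip
\noindent$(a)$ If $\Lambda_n/\Sigma(\Gamma_n)\to\ell\in[0,\infty)$, then
\[
\frac{\Gamma_n}{\Sigma(\Gamma_n)}\big(\bar\nu_n(f)-\nu(f)\big)
\xrightarrow{\ \mathcal L\ }W+\ell\,\bb(f).
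\]
$(b)$ If $\Lambda_n/\Sigma(\Gamma_n)\to\infty$, then
\[
\frac{\Gamma_n}{\Lambda_n}\big(\bar\nu_n(f)-\nu(f)\big)\xrightarrow{\ \PP\ }\bb(f).
\]
Both statements also hold along subsequences. In all three cases
$\mathrm{Var}(W)>0$.
\end{theorem}

Let us translate this into a rate in the number of iterations.

\begin{corollary}\label{c:opt}
In Theorem \ref{t:rate}, assume $m\alpha\ne1$ and put
\[
\vartheta=\min\Big(m(1-H),\frac12\Big),\qquad
\rho_*=\frac{\vartheta}{\vartheta+2H-1},\qquad \mathsf r=(2H-1)\rho_* .
\]
If $\gamma_n=\gamma_1n^{-\rho_*}$, then $n^{\mathsf r}(\bar\nu_n(f)-\nu(f))$ has
a nondegenerate limit law. If $\bb(f)\neq0$, there is no nonincreasing step
sequence satisfying \eqref{steps} for which it tends to $0$ in probability.
\end{corollary}

For rank one the optimal exponent is $\mathsf r=(1-H)(2H-1)/H$. When
$m\alpha>1$ it is $\mathsf r=(2H-1)/(4H-1)$. Both are smaller than the Brownian
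exponent $1/3$.

\begin{remark}\label{r:ex}
If $d=1$ and $\sigma$, $\sigma'$, $f'$ are positive, then $m=1$ and $\bb(f)<0$,
whatever the drift (see the end of Section \ref{s:bias}). If $b$ is odd and
$\sigma$, $f$ are even, then $r_f$ is even and $m\ge2$. In that case the
fluctuation is Gaussian, of order $\Gamma_n^{-1/2}$, for every $H<3/4$.
\end{remark}

\begin{remark}
If $v_0\equiv0$, for instance for additive noise, then $\bb(f)=0$ and we do not
identify the leading term of the bias. The lower bound in Corollary \ref{c:opt}
does not cover this case.
\end{remark}

Section \ref{s:prel} contains the splitting of the noise and the pathwise
estimates. In Section \ref{s:poisson} we solve the conditional Poisson equation
and decompose the error. The fluctuation is studied in Section \ref{s:fluct} and
the bias in Section \ref{s:bias}. The main results are proved in Section
\ref{s:proof}.

\section{Preliminaries}\label{s:prel}

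Fix $\beta$ with $\max(\frac12,2H-1)<\beta<H$. We write $[x]_I$ for the
$\beta$-H\"older seminorm of $x$ on an interval $I$. Let $\cW$ be the closure,
for the norm $\|w\|=[w]_{[0,1]}$, of the smooth paths $w:[0,1]\to\R^d$ with
$w(0)=0$. It is a separable Banach space. Put $\nn(w)=1+\|w\|^{1/\beta}$. Since
$1/\beta<2$, Fernique's theorem shows that $\nn$ has exponential moments of all
orders under any Gaussian measure on $\cW$.

\subsection{Splitting of the noise}

Let $(\zeta_k)_{k\in\Z}$ be independent copies of
$\zeta(t)=\delta\int_0^t\mathsf b_s\,ds$, $t\in[0,1]$, where $\mathsf b$ is a
$d$-dimensional Brownian bridge and $\delta>0$. The Cameron--Martin space of
$\zeta$ is $\{h:h(0)=0,\ h'\in H_0^1(0,1)\}$, with norm
$\delta^{-1}\|h''\|_{L^2}$. It is dense in $\cW$, because
$\|h\|\le\|h'\|_{L^{1/(1-\beta)}}$. Hence $\zeta$ \emph{has full support in}
$\cW$. Define $Z$ by $Z_0=0$ and $Z_{k+t}-Z_k=\zeta_k(t)$.

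For a compactly supported step function $u:\R\to\R^d$, write
$B(u)=\int u\cdot dB$, and likewise for other processes. Let $\theta$ be the
shift of increments by one unit of time.

\begin{lemma}\label{l:split}
$(i)$ If $\delta$ is small, there is a centered Gaussian process $Y$,
independent of $Z$, such that $B=Y+Z$ is a two-sided fBm. The shift $\theta$
preserves the law of $\omega=(Y,(\zeta_k)_{k\in\Z})$ and is ergodic.

\noindent$(ii)$ For $n\ge1$, let $\hh_n$ be the closed span in $L^2$ of the
$Y(u)$ with $u$ supported in $[-n,n]$. The formula $\lambda(Y(u))=\int u$ defines
a linear map $\lambda:\hh_n\to\R^d$ of norm at most $Cn^{\alpha/2}$. For
$\xi,\xi'\in\hh_n$ and $k\neq0$,
\begin{equation}\label{cov}
\Big|\E[\xi\,(\xi'\circ\theta^k)]-c_H|k|^{-\alpha}\lambda(\xi)\cdot\lambda(\xi')\Big|
\le C\Big(\frac n{|k|}\Big)^{1+\alpha}\|\xi\|_2\|\xi'\|_2 .
\end{equation}
The same holds with $B$ in place of $Y$.
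\end{lemma}

\begin{proof}
$(i)$ We have $\|B(u)\|_2^2=c\int|\hat u(p)|^2|p|^{1-2H}dp$. So for $g\in H^1(\R)$,
\begin{equation}\label{dual}
\Big|\int u\cdot g\Big|\le C\|B(u)\|_2\,|g|_*,\qquad
|g|_*^2:=\int|\hat g(p)|^2|p|^{2H-1}dp\le C\|g\|_{H^1}^2 .
\end{equation}
Now $\|Z(u)\|_2=\delta\sup|\int u\cdot g|$, where $g$ vanishes on $\Z$ and
$\|g'\|_{L^2}\le1$. Such a $g$ has $\|g\|_{L^2}\le1$. Thus
$\|Z(u)\|_2^2\le\frac12\|B(u)\|_2^2$ for small $\delta$. We take for $Y$ a
Gaussian process, independent of $Z$, with
\[
\|Y(u)\|_2^2=\|B(u)\|_2^2-\|Z(u)\|_2^2\in\big[\tfrac12\|B(u)\|_2^2,\ \|B(u)\|_2^2\big].
\]
It has a version which is locally H\"older of every order less than $H$. If no
interval $(k,k+1)$ meets the supports of both $u$ and $u'$, then
\begin{equation}\label{far}
\E[Y(u)Y(u')]=\E[B(u)B(u')]=c_H\iint u(s)\cdot u'(t)\,|t-s|^{-\alpha}ds\,dt .
\end{equation}
Correlations therefore tend to $0$ under the shift, so $\theta$ is mixing.

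$(ii)$ Let $u$ be supported in $[-n,n]$. Let $\varphi$ be smooth, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. Apply \eqref{dual}, coordinatewise, with
$g(t)=t^j\varphi(t/n)$. By scaling, $|g|_*\le C3^jn^{j+\alpha/2}$, whence
\[
\Big|\int t^ju(t)\,dt\Big|\le C(3n)^jn^{\alpha/2}\|Y(u)\|_2,\qquad j\ge0 .
\]
The case $j=0$ is the bound on $\lambda$, and it gives \eqref{cov} for $|k|<12n$.
For $k\ge12n$, use \eqref{far} and expand
$(k+t-s)^{-\alpha}=\sum_j\binom{-\alpha}jk^{-\alpha-j}(t-s)^j$. The term $j=0$ is
the main term. The term of order $j$ is at most
$C(n/k)^\alpha(6n/k)^j\|\xi\|_2\|\xi'\|_2$, and we sum over $j\ge1$. Negative $k$
follow by symmetry. The proof for $B$ is identical.
\end{proof}

From now on $B=Y+Z$. We put
\[
y_k=(Y_{k+t}-Y_k)_{t\in[0,1]},\qquad w_k=y_k+\zeta_k,\qquad
\cG_k=\sigma(U,\,Y,\,\zeta_j:j<k),
\]
where $U$ is an independent uniform variable, used only to realize $X_0^*$. Then
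$X_k^*$ and $\X_k$ are $\cG_k$-measurable for $k\ge0$, and $(\zeta_j)_{j\ge k}$
is independent of $\cG_k$.

\begin{lemma}\label{l:ld}
If $\chi:\cW\to\R_+$ is Borel and $\E e^{\chi(y_0)}\le e^{1/32}$, then
\[
\PP\Big(\sum_{k=0}^{n-1}\chi(y_k)\ge n/16\Big)\le e^{-cn^\alpha}.
\]
The same holds with $(w_k)$ in place of $(y_k)$.
\end{lemma}

\begin{proof}
We use the following inequality \cite[Theorem 1]{CDP}. If centered, jointly
Gaussian vectors $\xi_k$ have a covariance matrix $T=(T_{kl})$ with
$T\le p\,\mathrm{diag}(T_{kk})$, then
$\E\prod_k\varphi_k(\xi_k)\le\prod_k\|\varphi_k(\xi_k)\|_p$ for all nonnegative
$\varphi_k$. It extends to $\cW$-valued variables: condition each factor on
finitely many coordinates of its argument, and use martingale convergence and
Fatou's lemma.

By Lemma \ref{l:split}$(ii)$, linear functionals of $y_k$ and $y_l$ have
correlation at most $C(1+|k-l|)^{-\alpha}$. So $y_0,\dots,y_{n-1}$ satisfy the
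hypothesis with $p=Cn^{1-\alpha}$. Taking $\varphi_k=e^{\chi/p}$, Markov's
inequality bounds the probability by $e^{-n/(32p)}$.
\end{proof}

\subsection{Pathwise estimates}

For $w\in\cW$ and $t\in[0,1]$, let $\Phi_t(x,w)$ be the solution of \eqref{sde}
started from $x$ and driven by $w$. Estimates of the following kind appear in
\cite{HO,CPT}. We give a proof because we need the exponent $1/\beta$.

\begin{lemma}\label{l:path}
$(i)$ There is $\gamma_*\in(0,1)$ with the following property. Let $I=[s,t]$ have
length at most $2$ and let $w$ be $\beta$-H\"older on $I$. Let $x$ be a solution
driven by $w$, or an Euler scheme on a grid containing $s$, with steps at most
$\gamma_*$. Then
\[
|x_t|\le e^{-\kappa(t-s)/4}|x_s|+C\big(1+[w]_I^{1/\beta}\big),
\]
and $[x]_I$ is bounded by a polynomial in $|x_s|$ and $[w]_I$.

\noindent$(ii)$ The map $(x,w)\mapsto\Phi_\cdot(x,w)$ is smooth, with values in
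the $\beta$-H\"older paths. Its derivatives of order $j$ are bounded by
$\exp(C_j(|x|+\nn(w)))$. A bound of the same form holds for the H\"older norm of
$J^{-1}$, where $J_t=D_x\Phi_t$.
\end{lemma}

\begin{proof}
$(i)$ Solutions are limits of Euler schemes \cite{Da}, so we consider a scheme,
and we add $t$ to the grid. For grid points $u<u'$, put
\[
\rho_{uu'}=x_{u'}-x_u-b(x_u)(u'-u)-\sigma(x_u)(w_{u'}-w_u).
\]
Let $I'=[s',t']\subset I$ be a union of steps, of length $\tau$. Suppose that
$\eta:=(1+[w]_I)\tau^\beta$ is at most a small constant $\eta_0$. Let
$a\tau^{-\beta}$ be the H\"older seminorm of $x$ on the grid points of $I'$. The
quantity $\rho$ vanishes on consecutive points, and for $u<u'<u''$ in $I'$,
\[
|\rho_{uu''}-\rho_{uu'}-\rho_{u'u''}|\le Ca\eta\,((u''-u)/\tau)^{2\beta}.
\]
Since $2\beta>1$, Young's argument of successive removal of points gives
$|\rho_{uu'}|\le Ca\eta((u'-u)/\tau)^{2\beta}$. Therefore
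$a\le C\tau(1+|x_{s'}|+a)+C\eta+Ca\eta$. For small $\eta_0$ this yields
\begin{equation}\label{local}
a\le C(\tau|x_{s'}|+\eta),\qquad |\rho_{s't'}|\le C\eta_0(\tau|x_{s'}|+1).
\end{equation}
By $\mathbf{(A_1)}$ and $\mathbf{(A_2)}$, $|x+\tau b(x)|\le(1-\kappa\tau/2)|x|+C$
for small $\tau$. Decreasing $\eta_0$, we get
\[
|x_{t'}|\le(1-\kappa\tau/4)|x_{s'}|+C(1+\eta).
\]
This also holds if $I'$ is a single step with $\eta>\eta_0$, since then
$\rho_{s't'}=0$.

Cut $I$, from left to right, into maximal pieces with $\eta\le\eta_0$ and single
steps with $\eta>\eta_0$. Two consecutive pieces have total length at least
$c(1+[w]_I)^{-1/\beta}$. So the number of pieces and the sum of their
$\eta^{1/\beta}$ are at most $C(1+[w]_I)^{1/\beta}$. Since
$\eta\le1+\eta^{1/\beta}$, iteration gives the first claim. On each piece,
\eqref{local} and \eqref{euler} give $[x]_{I'}\le C(1+\sup_I|x|+[w]_I)$. Summing
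over the pieces gives the second claim.

$(ii)$ Smoothness is classical (see \cite{NS} and \cite[Chapter 11]{FV}); by
$(i)$, one may truncate $b$ on bounded sets of $(x,w)$. Each derivative solves a
linear Young equation driven by
$L_t=\int_0^tDb(\Phi_s)\,ds+\int_0^tD\sigma(\Phi_s)\,dw_s$, with a source term
controlled polynomially by $|x|$, $\|w\|$ and the derivatives of lower order. The
matrix $J^{-1}$ solves $dJ^{-1}=-J^{-1}dL$. Cut $[0,1]$ into intervals $I'$ of
length $\tau\asymp\eta_1/(|x|+\nn(w))$. By $(i)$ and \eqref{local},
$\tau^\beta[L]_{I'}\le C\eta_1^\beta$. For small $\eta_1$, a solution of the
linear equation thus grows at most by a factor $2$ on each $I'$, up to the
source term. Induction on $j$ gives the bounds.
\end{proof}

Put $\varrho=e^{-\kappa/4}$ and $R_k=\sum_{j\ge0}\varrho^j\nn(w_{k-j})$. This
stationary sequence has exponential moments of all orders, by Jensen's
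inequality. A solution started from $x$ at an integer time $j\le k$ satisfies
\begin{equation}\label{lyap}
\sup_{[k,k+1]}|X|\le\varrho^{k-j}|x|+CR_k .
\end{equation}
\emph{From now on, $K$ denotes a nonnegative function of $\omega$ with moments of
all orders, which may change from line to line, and $K_k=K\circ\theta^k$.} An
example is $K=e^{CR_0}$.

We call \emph{perturbed solution} a continuous process $\Xi$ such that, for all
$k$ larger than some deterministic $k_0$, $\Xi_k$ is $\cG_k$-measurable and
\begin{equation}\label{pert}
\Xi_{k+t}=\Phi_t(\Xi_k,w_k+e_k),\quad t\in[0,1],\qquad\quad
\sup_{[k,k+1]}|\Xi|\le C_0R_k ,
\end{equation}
for some random $e_k\in\cW$ and some constant $C_0$. Such a process satisfies
\begin{equation}\label{close}
\sup_{t\in[0,1]}|\Xi_{k+t}-\Phi_t(\Xi_k,w_k)|\le K_k\|e_k\| .
\end{equation}
Indeed, this follows from Lemma \ref{l:path}$(ii)$ if $\|e_k\|\le1$, and from
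\eqref{lyap} and \eqref{pert} otherwise. For $v\in C_b^\infty$, we set
$h_v(x,w)=\int_0^\cdot v(\Phi_s(x,w))\,ds\in\cW$. We also set
$\varepsilon_k=\gamma(k)^{2H-1}$.

\begin{lemma}\label{l:scheme}
The scheme $\X$ is a perturbed solution. For large $k$, it satisfies
$[\X]_{[k-1,k+1]}\le K_k$ and $\|e_k\|\le K_k\gamma(k)^{2\beta-1}$. Moreover, for
every $p<\infty$,
\begin{equation}\label{first}
\big\|\,\|e_k-\varepsilon_kh_{v_0}(\X_k,w_k)\|\,\big\|_p
\le o(\varepsilon_k)+C(\varepsilon_k-\varepsilon_{k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Only finitely many steps exceed $\gamma_*$, and during them $|\X|$ is bounded by
an affine function of $\sup|B|$. After them we apply Lemma \ref{l:path}$(i)$
between the grid points $\un k$. This gives the bound in \eqref{pert} and the
H\"older bound. By $\mathbf{(A_3)}$, the identity in \eqref{pert} holds with
\[
e_k(t)=\int_k^{k+t}\sigma^{-1}(\X_s)\Big[\big(b(\X_{\un s})-b(\X_s)\big)ds
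+\sum_j\big(\sigma_j(\X_{\un s})-\sigma_j(\X_s)\big)dB_s^j\Big].
\]
Write $\gamma=\gamma(k)$, which bounds all the steps meeting $[k,k+1)$. The $ds$
part has norm at most $K_k\gamma^\beta$. With
$v_{ij}=\sigma^{-1}(D\sigma_j)\sigma_i$, write
\[
\sigma^{-1}(\X_s)\big(\sigma_j(\X_{\un s})-\sigma_j(\X_s)\big)
=-\sum_iv_{ij}(\X_s)(B^i_s-B^i_{\un s})+r_j(s).
\]
On a step of length $\gamma_n$, $r_j$ is a smooth function of
$(s-\un s,B_s-B_{\un s})$. This function and its derivative in the second
argument vanish at the origin. So $r_j$ has H\"older seminorm at most
$K_k\gamma_n^{1-\beta}$ on the step, and $|r_j|\le K_k\gamma_n$. Young's
inequality gives $|\int_u^{u'}r_j\,dB^j|\le K_k\gamma_n(u'-u)^\beta$ inside the
step. Summing over the steps,
\begin{equation}\label{eQ}
\Big\|e_k+\sum_{i,j}\int_k^{k+\cdot}v_{ij}(\X_s)\,dQ_s^{ij}\Big\|\le K_k\gamma^\beta,
\qquad Q_t^{ij}=\int_0^t(B_s^i-B^i_{\un s})\,dB_s^j .
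\end{equation}
The same summation gives $[Q]_{[k,k+1]}\le K_k\gamma^{2\beta-1}$, and the
pathwise bound on $e_k$ follows.

Let $k\le s<t\le k+1$. The centered part of $Q^{ij}_t-Q^{ij}_s$ is a double
Wiener integral. Its variance is at most
\[
2c_H\iint_{[s,t]^2}\E\big[(B^i_u-B^i_{\un u})(B^i_{u'}-B^i_{\un{u'}})\big]
|u-u'|^{-\alpha}du\,du'\le2\gamma^{2H}(t-s)^{2H}.
\]
Its mean is $\mathbf 1_{i=j}\int_s^tH(u-\un u)^{2H-1}du$, and the integral over a
full step equals $\gamma_n^{2H}/2$. Put
$\tilde Q^{ij}_t=Q^{ij}_t-\frac12\mathbf 1_{i=j}\int_0^t\gamma(u)^{2H-1}du$. At
most two incomplete steps contribute to the mean of $\tilde Q_t-\tilde Q_s$,
which is thus bounded by $C\gamma^{2H-1}\min(\gamma,t-s)$. Hence
$\|\tilde Q_t-\tilde Q_s\|_2\le C\gamma^H(t-s)^H$. By hypercontractivity and
Kolmogorov's criterion, $\|[\tilde Q]_{[k,k+1]}\|_p\le C_p\gamma^H$. So
\eqref{eQ} gives, in $L^p(\PP;\cW)$,
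\[
e_k=\int_k^{k+\cdot}\gamma(s)^{2H-1}v_0(\X_s)\,ds+O(\gamma^\beta).
\]
Here $\gamma^\beta=o(\varepsilon_k)$, since $\beta>2H-1$. Replacing
$\gamma(s)^{2H-1}$ by $\varepsilon_k$ costs $C(\varepsilon_k-\varepsilon_{k+1})$.
Replacing $\X_s$ by $\Phi_{s-k}(\X_k,w_k)$ costs
$\varepsilon_kK_k\gamma^{2\beta-1}$, by \eqref{close}.
\end{proof}

\section{Conditional ergodicity and decomposition of the error}\label{s:poisson}

For $y\in\cW$, let $P^y(x,\cdot)$ be the law of $\Phi_1(x,y+\zeta)$. Put
$P_n^Y=P^{y_0}\cdots P^{y_{n-1}}$. Given $Y$, a solution observed at integer
times is a Markov chain with transitions $P^{y_k}$.

\begin{lemma}\label{l:grad}
Let $\varphi$ satisfy $\mathbf{(C_f)}$. Then so does $P^y\varphi$, and for every
$l\ge0$,
\[
|\nabla P^y\varphi(x)|\le e^{C_l(|x|+\nn(y))}\sup_{x'}e^{-l|x'|}|\varphi(x')| .
\]
\end{lemma}

\begin{proof}
Lemma \ref{l:path} allows us to differentiate under the expectation, which
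proves the first claim. We use Malliavin calculus with respect to $\zeta$, with
$y$ fixed. Let $F=\Phi_1(x,y+\zeta)$ and $\mathsf N=|x|+\nn(y+\zeta)$. For a unit
vector $\mathsf e$, the derivative of $\mathsf e\cdot F$ in the direction $h$ is
\[
\int_0^1\psi(t)\cdot h'(t)\,dt,\qquad
\psi(t)=\big(J_1J_t^{-1}\sigma(\Phi_t)\big)^{\!\top}\mathsf e .
\]
By $\mathbf{(A_3)}$, $|\psi(1)|\ge c$. By Lemma \ref{l:path},
$[\psi]_{[0,1]}\le e^{C\mathsf N}$. So $|\psi(t)-\psi(1)|\le|\psi(1)|/2$ on
$[1-\tau,1]$, with $\tau=e^{-C\mathsf N}$. Take for $h'$ the tent function on
this interval, with slope $\tau^{-1/2}$, in the direction of $\psi(1)$. Then
$\|h''\|_{L^2}=1$ and the integral is at least $c\tau^{3/2}$. Therefore the
inverse of the Malliavin matrix of $F$ is bounded by $e^{C\mathsf N}$.

The Malliavin derivatives of $F$ and $J_1$ obey bounds of the same form. The
integration by parts formula \cite[Proposition 2.1.4]{Nu} now gives
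\[
\nabla P^y\varphi(x)=\E[J_1^\top\nabla\varphi(F)]=\E[\varphi(F)\,\Pi],
\qquad\|\Pi\|_2\le e^{C(|x|+\nn(y))}.
\]
We conclude by the Cauchy--Schwarz inequality and Lemma \ref{l:path}$(i)$.
\end{proof}

\begin{lemma}\label{l:forget}
Let $\Delta_n=\sup_xe^{-|x|}\|P_n^Y(x,\cdot)-P_n^Y(0,\cdot)\|_{TV}$. Then
$\E\Delta_n\le Ce^{-cn^\alpha}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal K\subset\cW$ be compact and let $r>0$. By Lemma
\ref{l:grad}, there is an open ball $O$ centered at $0$ such that
$\|P^{y}(x,\cdot)-P^{y}(x',\cdot)\|_{TV}\le1$ for $x,x'\in O$ and
$y\in\mathcal K$. By $\mathbf{(A_3)}$, every smooth path is a solution for some
smooth driver. Since $\zeta$ has full support, $P^y(x,O)>0$ for all $(x,y)$. This
function is lower semicontinuous, so it is bounded below by some $\eta>0$ on
$\{|x|\le r\}\times\mathcal K$. Consequently,
\begin{equation}\label{overlap}
\|P^yP^{y'}(x,\cdot)-P^yP^{y'}(x',\cdot)\|_{TV}\le2-\eta,
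\qquad|x|,|x'|\le r,\quad y,y'\in\mathcal K .
\end{equation}

\emph{Step 2.} Choose $\mathcal K$ with $\PP(y_0\notin\mathcal K)$ so small that
Lemma \ref{l:ld} applies to $\mathbf 1_{\mathcal K^c}$. Next let
\[
\chi(w)=\#\{i\ge0:\ \nn(w)>r_0\varrho^{-i/2}\}
\le\mathbf 1_{\{\nn(w)>r_0\}}(1+C\log\nn(w)),
\]
and choose $r_0\ge1$ so large that Lemma \ref{l:ld} applies to $\chi$ and
$(w_k)$. A solution with $|X_0|\le n$ satisfies
\[
|X_k|\le\varrho^kn+C\sum_{j=0}^{k-1}\varrho^{k-1-j}\nn(w_j).
\]
The inequalities $\nn(w_j)\le r_0\varrho^{-(k-1-j)/2}$, $0\le j<k$, all hold
except for at most $\sum_{j<n}\chi(w_j)$ values of $k\le n$. Hence there is a
constant $r$ such that, with probability at least $1-e^{-cn^\alpha}$, we have
$|X_k|>r$ for at most $n/16+C\log n$ values of $k\le n$.

\emph{Step 3.} The points $|x|\ge n$ contribute at most $2e^{-n}$ to $\Delta_n$.
The total variation distance is lower semicontinuous in $x$. So we can select,
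measurably in $Y$, a rational point $x(Y)$ of the ball $\{|x|<n\}$ at which this
distance is at least half of its supremum over the ball.

Given $Y$, couple the chains started from $x(Y)$ and from $0$, observed at even
times, by using at each stage a maximal coupling of the two-step transitions.
Call an even time $k\le n-2$ \emph{good} if both chains lie in $\{|x|\le r\}$ at
time $k$ and $y_k,y_{k+1}\in\mathcal K$. Each chain has the correct joint law
with $Y$, so Step 2 applies to each of them. For large $n$ there are thus at
least $n/4$ good times, outside an event of probability $3e^{-cn^\alpha}$. At a
good time the chains merge with conditional probability at least $\eta/2$, by
\eqref{overlap}. They are therefore still apart at time $2\lfloor n/2\rfloor$
with probability at most $3e^{-cn^\alpha}+(1-\eta/2)^{n/4}$.
\end{proof}

Call a function $\Psi(x,\omega)$ \emph{admissible} if it is continuous in $x$, if
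it depends on $\omega$ only through $(Y,\zeta_0,\dots,\zeta_{L-1})$ for some $L$,
and if $|\Psi(x,\omega)|\le Ke^{C|x|}$. Let $\hat\Psi(x,Y)$ be obtained by
integrating out the $\zeta_j$. It is again admissible. Put
\[
g_n(x,Y)=\int P_n^Y(x,dx')\,\hat\Psi(x',\theta^nY),\qquad
G_n(Y)=g_n(0,\theta^{-n}Y).
\]

\begin{prop}\label{p:lln}
Let $\Psi$ be admissible.

\noindent$(i)$ There is a function $G$ of $Y$ such that, for every $p<\infty$,
\begin{equation}\label{decay}
\|G-G_n\|_p+\Big\|\sup_xe^{-C|x|}\big|g_n(x,Y)-G(\theta^nY)\big|\Big\|_p
\le C_pe^{-c_pn^\alpha}.
\end{equation}
We put $\langle\Psi\rangle=\E G$.

\noindent$(ii)$ Given $C_0$, $K$ and $\epsilon>0$, there is $\eta>0$ such that
every perturbed solution with constant $C_0$, and with $\|e_k\|\le\eta K_k$ for
$k\ge k_0$, satisfies
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{k=0}^{N-1}\Psi(\Xi_k,\theta^k\omega)
-\langle\Psi\rangle\Big|\le\epsilon\qquad a.s.
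\]
In particular, these averages converge a.s.\ to $\langle\Psi\rangle$ for the
scheme, and for every solution with a $\cG_0$-measurable initial value.
\end{prop}

\begin{proof}
$(i)$ By \eqref{lyap},
$\int P_n^Y(x,dx')\hat\Psi(x',\theta^nY)^2\le K_ne^{C|x|}$. The Cauchy--Schwarz
inequality gives
\[
|g_n(x,Y)-g_n(0,Y)|\le\Delta_n^{1/2}K_ne^{C|x|}.
\]
Since $\Delta_n\le2$, Lemma \ref{l:forget} shows that
$\|\Delta_n^{1/2}K_n\|_p\le C_pe^{-c_pn^\alpha}$. Moreover,
\[
(G_{n+1}-G_n)(\theta^nY)=\int P^{y_{-1}}(0,dx)\big(g_n(x,Y)-g_n(0,Y)\big).
\]
So $\|G_{n+1}-G_n\|_p$ obeys a bound of the same form, and \eqref{decay} follows.

$(ii)$ Fix $n$. Let $\Xi^n_k$ be the value at time $k$ of the exact solution
started from $\Xi_{k-n}$ at time $k-n$. We pass from $\Psi(\Xi_k,\theta^k\omega)$
to $G(\theta^kY)$ in three steps.

First, by \eqref{close} and Lemma \ref{l:path}$(ii)$,
$|\Xi_k-\Xi_k^n|\le\eta K_k$ for some $K$ depending on $n$, and both points lie
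in a ball of radius $CR_k$. Therefore
$|\Psi(\Xi_k,\theta^k\omega)-\Psi(\Xi_k^n,\theta^k\omega)|\le\mu_{n,\eta}\circ\theta^k$,
where $\mu_{n,\eta}$ is a modulus of continuity of $\Psi(\cdot,\omega)$ on the
ball of radius $CR_0$. By dominated convergence, $\E\mu_{n,\eta}\to0$ as
$\eta\to0$.

Second, $\Psi(\Xi_k^n,\theta^k\omega)-g_n(\Xi_{k-n},\theta^{k-n}Y)$ is
$\cG_{k+L}$-measurable, centered given $\cG_{k-n}$, and bounded in $L^2$. Along
each residue class modulo $n+L$ these variables are martingale differences. So
their averages tend to $0$ a.s.

Third, by \eqref{decay}, $|g_n(\Xi_{k-n},\theta^{k-n}Y)-G(\theta^kY)|$ is bounded
by a stationary sequence with mean at most $Ce^{-cn^\alpha}$.

By Birkhoff's theorem, the upper limit is at most
$\E\mu_{n,\eta}+Ce^{-cn^\alpha}$. We choose $n$ and then $\eta$. By Lemma
\ref{l:scheme}, the scheme satisfies the hypothesis for every $\eta$. So does a
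solution with a bounded initial value, by \eqref{lyap}. A general initial value
is handled by truncation.
\end{proof}

We note two consequences. If $\Psi(\cdot,\omega)>0$ everywhere, a.s., then
\begin{equation}\label{positive}
\langle\Psi\rangle\ge\E\inf_{|x|\le C_0R_0}\Psi(x,\omega)>0 .
\end{equation}
Next, let $X^x$ be the solution started from $x$, and suppose that
$\Psi(x,\omega)=\int_0^1F(X^x_{s+\cdot})\,ds$. Here $F$ is either bounded,
continuous and determined by a bounded time interval, or of the form
$F(X)=f(X_0)$. Applying $(ii)$ and Birkhoff's theorem to $X^*$, first for $|F|$
and then for $F$, we obtain
\begin{equation}\label{ident}
\langle\Psi\rangle=\PP_\nu(F).
\end{equation}

\medskip
We now fix $f$ satisfying $\mathbf{(C_f)}$ and put
$A(x,w)=\int_0^1f(\Phi_s(x,w))\,ds$. \emph{In the sequel, $g_n$, $G_n$ and $G$
refer to $\Psi(x,\omega)=A(x,w_0)$.} In particular $\E G=\nu(f)$. Define
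\begin{align*}
u(x,Y)&=\sum_{n\ge0}\big(g_n(x,Y)-G(\theta^nY)\big),\\
\Theta(x,w,Y)&=A(x,w)+u(\Phi_1(x,w),\theta Y),\\
\mathsf D(x,\omega)&=\Theta(x,w_0,Y)-u(x,Y)-G(Y).
\end{align*}

\begin{lemma}\label{l:decomp}
Almost surely, $u(\cdot,Y)$ is $C^1$ and $|u|+|\nabla u|\le Ke^{C|x|}$. The
function $\mathsf D$ is admissible and $\hat{\mathsf D}=0$. Every perturbed
solution satisfies
\begin{equation}\label{decomp}
\int_{k_0}^Nf(\Xi_s)\,ds=\sum_{k=k_0}^{N-1}
\Big(G(\theta^kY)+\mathsf D(\Xi_k,\theta^k\omega)+E_k\Big)
+u(\Xi_{k_0},\theta^{k_0}Y)-u(\Xi_N,\theta^NY),
\end{equation}
where $E_k=\Theta(\Xi_k,w_k+e_k,\theta^kY)-\Theta(\Xi_k,w_k,\theta^kY)$.
\end{lemma}

\begin{proof}
The series converges by \eqref{decay}. By Lemma \ref{l:path}, $g_0$ is $C^1$ and
$|\nabla g_0|\le Ke^{C|x|}$. For $n\ge1$,
\[
g_n(\cdot,Y)-G(\theta^nY)=P^{y_0}\big(g_{n-1}(\cdot,\theta Y)-G(\theta^nY)\big).
\]
By Lemma \ref{l:grad}, each $g_n$ is $C^1$. By the same lemma and \eqref{decay},
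the norms $\|\sup_xe^{-C|x|}|\nabla g_n|\|_p$ are summable. This proves the first
claim. Summing the last display over $n$ gives the Poisson equation
\[
u(\cdot,Y)-P^{y_0}u(\cdot,\theta Y)=g_0(\cdot,Y)-G(Y),
\]
which says that $\hat{\mathsf D}=0$. Finally, the $k$th summand in \eqref{decomp}
equals $A(\Xi_k,w_k+e_k)+u(\Xi_{k+1},\theta^{k+1}Y)-u(\Xi_k,\theta^kY)$.
\end{proof}

\section{Limit laws for the martingale and Gaussian components}\label{s:fluct}

\begin{prop}\label{p:mart}
Let $M_N=\sum_{k=k_0}^{N-1}\mathsf D(\X_k,\theta^k\omega)$ and
$\tau_1^2=\langle\mathsf D^2\rangle$. For every $t\in\R$,
\[
\E\big[e^{itM_N/\sqrt N}\,\big|\,Y\big]\longrightarrow e^{-t^2\tau_1^2/2}\qquad a.s.
\]
If $f$ is not constant, then $\tau_1>0$.
\end{prop}

\begin{proof}
Since $\hat{\mathsf D}=0$ and $Y$ is $\cG_0$-measurable, $(M_N)$ is a martingale
under $\PP(\cdot\,|\,Y)$, for almost every $Y$. Its bracket is
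$\sum_k\widehat{\mathsf D^2}(\X_k,\theta^kY)$, which equals $N\tau_1^2+o(N)$
a.s.\ by Proposition \ref{p:lln}. Likewise
$\sum_k\widehat{\mathsf D^4}(\X_k,\theta^kY)=O(N)$ a.s., which implies the
conditional Lindeberg condition. The martingale CLT \cite[Corollary 3.1]{HH}
gives the convergence.

Suppose that $\widehat{\mathsf D^2}(x,Y)=0$ for some $x$. Since $\zeta$ has full
support, the continuous function $w\mapsto\Theta(x,w,Y)$ is then constant. Every
smooth path is a solution for some driver. So $\int_0^1f(x_s)\,ds$ takes the same
value on all smooth paths going from $x$ to $0$. Such a path can spend almost all
its time at any given point, so $f$ is constant. If $f$ is not constant, we thus
have $\widehat{\mathsf D^2}>0$ everywhere, and $\tau_1>0$ by \eqref{positive}.
\end{proof}

We turn to $G$. We write $S_NV=\sum_{k=0}^{N-1}V\circ\theta^k$ and
$q_0=\lfloor1/\alpha\rfloor$. We use the fourth moment theorem in the following
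form \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider a sequence of vectors of
multiple Wiener integrals of fixed orders. If the covariance matrices converge,
and if the contractions of order $1,\dots,q-1$ of each kernel of order $q$ with
itself tend to $0$, then the sequence has a centered Gaussian limit.

We also use an elementary bound. Let $\rho\ge0$ be an even function on $\Z$, put
$\rho_{ij}=\rho(k_i-k_j)$, and let $1\le r<q$. Since
$\rho_{12}^r\rho_{13}^{q-r}\le\rho_{12}^q+\rho_{13}^q$,
\begin{equation}\label{cycle}
\sum_{0\le k_1,\dots,k_4<N}\rho_{12}^r\rho_{34}^r\rho_{13}^{q-r}\rho_{24}^{q-r}
\le2N\sum_{|k|<N}\rho(k)^q\sum_{|k|<N}\rho(k)^r\sum_{|k|<N}\rho(k)^{q-r}.
\end{equation}
The next lemma is essentially contained in \cite{BM,DM,Ta}.

\begin{lemma}\label{l:poly}
Let $a$ be a symmetric tensor of order $q\ge1$ and let
$T_N=S_N(a\cdot\wick{y_0(1)^{\otimes q}})$. If $q\alpha<1$, the limit
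\eqref{hermite} exists, $N^{q\alpha/2-1}T_N\to a\cdot\mathsf H_q$ in law, and this
limit has positive variance when $a\neq0$. If $q\alpha=1$, then
$T_N/\sqrt{N\log N}\to\mathcal N(0,2\,q!\,c_H^q|a|^2)$ in law.
\end{lemma}

\begin{proof}
Let $q\alpha<1$. Pair the terms of indices $N$ and $N'$ in \eqref{hermite} with
$a$. Their covariance is $q!\,c_H^q|a|^2\iint_{[0,1]^2}k_{N,N'}(s,t)^q\,ds\,dt$,
where $k_{N,N'}(s,t)$ is the mean of $|s'-t'|^{-\alpha}$ over the
$\frac1N\times\frac1{N'}$ cell containing $(s,t)$. This kernel is at most
$C|s-t|^{-\alpha}$ and tends to $|s-t|^{-\alpha}$. So the sequence is Cauchy in
$L^2$, with a nonzero limit if $a\neq0$. By self-similarity, the stated
convergence holds with $w_0(1)$ in place of $y_0(1)$. Finally, the variables
$\wick{w_k(1)^{\otimes q}}-\wick{y_k(1)^{\otimes q}}$ are centered and
independent given $Y$. Their sum is $O(\sqrt N)$ in $L^2$, hence negligible.

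Let $q\alpha=1$. The covariance matrix of $y_0(1)$ and $y_k(1)$ is
$\rho(k)\,\mathrm{Id}$, with $\rho(k)\sim c_H|k|^{-\alpha}$. So
$\mathrm{Var}\,T_N\sim2\,q!\,c_H^q|a|^2N\log N$. By \eqref{cycle}, the squared
norms of the contractions of $T_N/\sqrt{N\log N}$ are $O(1/\log N)$.
\end{proof}

\begin{prop}\label{p:gauss}
The function $r_f$ is analytic near $0$. Put
\[
G^\flat=G-\sum_{q=0}^{q_0}a_q\cdot\wick{y_0(1)^{\otimes q}} .
\]
Then $S_NG^\flat/\sqrt N$ converges in law to $\mathcal N(0,\tau_2^2)$, where
$\tau_2^2=\lim_N\|S_NG^\flat\|_2^2/N$.
\end{prop}

\begin{proof}
\emph{Step 1: the coefficients.} Let $V\in L^2$ be measurable with respect to
$\hh_n$, with chaos expansion $V=\sum_qI_q(V_q)$. Put
$a_q(V)=\lambda^{\otimes q}V_q$, a symmetric tensor which does not depend on the
choice of $n$. For $z\in\R^d$, let $\xi_z\in\hh_n$ represent the linear form
$z\cdot\lambda$, so that $\|\xi_z\|_2\le C|z|n^{\alpha/2}$. Let $Y^z_t=Y_t+zt$.
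The Cameron--Martin formula gives
\[
\E V(Y^z)=\E\big[Ve^{\xi_z-\|\xi_z\|_2^2/2}\big]=\sum_{q\ge0}a_q(V)\cdot z^{\otimes q}.
\]
The last series is an entire function of $z\in\mathbb C^d$, bounded by
$\|V\|_2\exp(C|z|^2n^\alpha)$.

Now $G_n$ is a function of $y_{-n},\dots,y_0$. We apply the bound to
$V=G_{n+1}-G_n$ and use \eqref{decay}. The entire functions $\E G_n(Y^z)$ then
converge uniformly on a complex ball centered at $0$. For real $z$, we have
$\E G_n(Y^z)=\E\int_n^{n+1}f(X_s)\,ds$, where $X$ starts from $0$ and has drift
$b+\sigma z$. By Proposition \ref{p:lln}, \eqref{ident} and \eqref{lyap}, applied
to this drift, the Ces\`aro limit of this sequence is $r_f(z)$. So $r_f$ is
analytic near $0$, and $a_q(G_n)\to a_q$ for every $q$.

\emph{Step 2: a variance bound.} For $V$ as in Step 1, put
$V^\flat=V-\sum_{q\le q_0}a_q(V)\cdot\wick{y_0(1)^{\otimes q}}$. The map
$\lambda$ sends the coordinates of $y_0(1)$ to the canonical basis of $\R^d$.
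Hence $a_q(V^\flat)=0$ for $q\le q_0$. Since $q_0\alpha\le1$, we also have
$\|V^\flat\|_2\le C\sqrt n\|V\|_2$.

Let $\mathsf C_k$ be the operator on $\hh_n$ associated with the bilinear form
$\E[\xi(\xi'\circ\theta^k)]$. Then
\[
\E[V^\flat\,(V^\flat\circ\theta^k)]
=\sum_{q\ge1}q!\,\big(V^\flat_q,\mathsf C_k^{\otimes q}V^\flat_q\big)_{\hh_n^{\otimes q}} .
\]
Let $k\ge n$. By Lemma \ref{l:split}, $\|\mathsf C_k\|\le\min(1,C(n/k)^\alpha)$.
So $\|\mathsf C_k^{\otimes q}\|\le C(n/k)^{(q_0+1)\alpha}$ for all $q>q_0$. For
$q\le q_0$, \eqref{cov} shows that $\mathsf C_k^{\otimes q}$ is within
$C(n/k)^{1+\alpha}$ of $(c_Hk^{-\alpha}\lambda^*\lambda)^{\otimes q}$, and the
latter operator annihilates $V^\flat_q$. Both exponents exceed $1$. So the
absolute values of the covariances sum to at most $Cn\|V^\flat\|_2^2$, and
\begin{equation}\label{var}
\sup_N N^{-1/2}\|S_NV^\flat\|_2\le Cn\|V\|_2 .
\end{equation}

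\emph{Step 3: polynomials.} Let $V$ be a polynomial in finitely many elements of
$\hh_n$. Each $\xi\in\hh_n$ is the sum of $\lambda(\xi)\cdot y_0(1)$ and of an
element of $\ker\lambda$. Therefore $V^\flat$ is a linear combination of Wick
monomials, each of which has degree $q>q_0$ or has a factor in $\ker\lambda$. By
Step 2 and polarization, the covariances of their normalized sums
$S_N(\cdot)/\sqrt N$ converge. It remains to check the contractions.

The squared norm of a contraction of order $r\in\{1,\dots,q-1\}$ is a finite
combination of sums $N^{-2}\sum_{k_1,\dots,k_4}$ of products of covariances. Each
product is indexed by a multigraph on $\{1,2,3,4\}$. It has $r$ edges on each of
the pairs $12$, $34$ and $q-r$ edges on each of the pairs $13$, $24$. At each
vertex, every factor of the monomial is used by exactly one edge.

If $q>q_0$, choose $\alpha'\le\alpha$ with $(q-1)\alpha'<1<q\alpha'$. All
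covariances are $O((1+|k|)^{-\alpha'})$, so \eqref{cycle} bounds the expression
by $CN^{1-q\alpha'}\to0$.

If the monomial has a factor in $\ker\lambda$, then by \eqref{cov} every vertex
meets an edge whose covariance is summable. If these edges connect the four
vertices, the sum over $k_1,\dots,k_4$ is $O(N)$. Otherwise they split the
vertices into two pairs. Some other edge joins the two pairs, and its covariance
tends to $0$ at infinity, so the sum is $o(N^2)$.

Hence $S_NV^\flat/\sqrt N$ has a centered Gaussian limit, and the variances
converge.

\emph{Step 4.} By Step 1, $G^\flat=G_n^\flat+\sum_{j\ge n}(G_{j+1}-G_j)^\flat$ in
$L^2$. By \eqref{decay} and \eqref{var}, $G_n^\flat$ tends to $G^\flat$ for the
seminorm $\sup_NN^{-1/2}\|S_N\cdot\|_2$. By \eqref{var} again, each $G_n^\flat$ is
a limit, for this seminorm, of variables $V^\flat$ with $V$ a polynomial. The
conclusion of Step 3 passes to such limits.
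\end{proof}

\section{Study of the discretization term}\label{s:bias}

For $v\in C_b^\infty$, put $\Psi_v(x,\omega)=D_w\Theta(x,w_0,Y)\,h_v(x,w_0)$. This
function is admissible, by Lemmas \ref{l:path} and \ref{l:decomp}.

\begin{prop}\label{p:bias}
$(i)$ For every $v\in C_b^\infty$, the function $\eta\mapsto\nu_{\eta v}(f)$ has
derivative $\langle\Psi_v\rangle$ at $0$. In particular
$\bb(f)=\langle\Psi_{v_0}\rangle$.

\noindent$(ii)$ For the scheme, the terms $E_k$ of \eqref{decomp} satisfy
\[
\sum_{k=k_0}^{N-1}E_k=\big(\bb(f)+o_\PP(1)\big)\sum_{k=0}^{N-1}\varepsilon_k+O_\PP(1).
\]
\end{prop}

\begin{proof}
For $\epsilon\in(0,1]$, let
\[
\mu_\epsilon=\sup\big\{\|D_w\Theta(x,w_0+e,Y)-D_w\Theta(x,w_0,Y)\|:\
|x|\le C_0R_0,\ \|e\|\le\epsilon\big\}.
\]
The map $D_w\Theta$ is continuous in $(x,w)$, the set
$\{|x|\le C_0R_0\}\times\{w_0\}$ is compact, and $\mu_1\le K$. So
$\|\mu_\epsilon\|_2\to0$ as $\epsilon\to0$. For any perturbed solution,
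\begin{equation}\label{taylor}
\big|E_k-D_w\Theta(\Xi_k,w_k,\theta^kY)\,e_k\big|
\le\|e_k\|\big(\mu_\epsilon\circ\theta^k+K_k\mathbf 1_{\{\|e_k\|>\epsilon\}}\big).
\end{equation}
If $\|e_k\|\le1$, this is the mean value theorem. If $\|e_k\|>1$, we use that
$|E_k|\le K_k$, which follows from \eqref{lyap} and \eqref{pert}.

$(i)$ Let $|\eta|$ be small, and let $\Xi$ be the solution with drift
$b+\eta\sigma v$ started from $0$. The constants of Lemma \ref{l:path}$(i)$ can be
chosen uniformly for these drifts. So $\Xi$ is a perturbed solution, with $C_0$
independent of $\eta$ and $e_k=\eta\int_0^\cdot v(\Xi_{k+s})\,ds$. We have
$\|e_k\|\le C|\eta|$, and \eqref{close} gives
$\|e_k-\eta h_v(\Xi_k,w_k)\|\le K_k\eta^2$. By \eqref{taylor},
\[
|E_k-\eta\Psi_v(\Xi_k,\theta^k\omega)|
\le C|\eta|\,\mu_{C|\eta|}\circ\theta^k+K_k\eta^2 .
\]
Divide \eqref{decomp} by $N$ and let $N\to\infty$. Almost surely, the left-hand
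side tends to $\nu_{\eta v}(f)$, by Proposition \ref{p:lln} and \eqref{ident} for
the drift $b+\eta\sigma v$. The average of $G(\theta^kY)$ tends to $\nu(f)$. The
martingale and the boundary terms contribute $0$. Birkhoff's theorem and
Proposition \ref{p:lln}$(ii)$ then give
$\nu_{\eta v}(f)-\nu(f)=\eta\langle\Psi_v\rangle+o(\eta)$.

$(ii)$ By \eqref{first}, $\|\,\|e_k\|\,\|_p\le C_p\varepsilon_k$ for every $p$.
In \eqref{taylor}, let $k\to\infty$ and then $\epsilon\to0$. Using \eqref{first}
once more, we get
\[
\big\|E_k-\varepsilon_k\Psi_{v_0}(\X_k,\theta^k\omega)\big\|_1
\le o(\varepsilon_k)+C(\varepsilon_k-\varepsilon_{k+1}).
\]
These errors sum to $o(\sum_{k<N}\varepsilon_k)+O(1)$. By Proposition
\ref{p:lln}, the averages of $\Psi_{v_0}(\X_k,\theta^k\omega)$ converge a.s.\ to
$\bb(f)$. Since $(\varepsilon_k)$ is nonincreasing, a summation by parts
completes the proof.
\end{proof}

Let us check the first assertion of Remark \ref{r:ex}. In dimension one, $J_t>0$.
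If $f'>0$, every $g_n$ is therefore nondecreasing in $x$, and so is $u$. If
$\sigma v>0$, then
$D_w\Phi_t\,h_v=\int_0^tJ_tJ_s^{-1}(\sigma v)(\Phi_s)\,ds>0$ for $t>0$. Hence
$\Psi_v>0$, and $\langle\Psi_v\rangle>0$ by \eqref{positive}. Taking $v=1$ gives
$r_f'(0)>0$. Taking $v=-v_0=\sigma'/2$ gives $\bb(f)<0$.

\section{Proof of the main theorems}\label{s:proof}

\noindent\textbf{Proof of Theorem \ref{t:as}.}
Let $F$ be a bounded functional which depends only on the path on a bounded
interval and is Lipschitz for the uniform norm. The function
$\Psi(x,\omega)=\int_0^1F(X^x_{s+\cdot})\,ds$ is admissible. Apply Lemma
\ref{l:scheme}, \eqref{close} and Lemma \ref{l:path}$(ii)$ on finitely many
consecutive blocks. For large $k$, we obtain
\[
\Big|\int_k^{k+1}F(\X_{\un s+\cdot})\,ds-\Psi(\X_k,\theta^k\omega)\Big|
\le K_k\gamma(k)^{2\beta-1}.
\]
The averages of the right-hand side tend to $0$ a.s., by Birkhoff's theorem. We
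have $\Gamma_n\bar{\mathcal P}_n(F)=\int_0^{\Gamma_n}F(\X_{\un s+\cdot})\,ds$. So
Proposition \ref{p:lln} and \eqref{ident} give
$\bar{\mathcal P}_n(F)\to\PP_\nu(F)$ a.s. A countable family of such functionals
determines weak convergence on $C(\R_+,\R^d)$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{t:rate}.}
Let $N=\lfloor\Gamma_n\rfloor$. Since $\gamma(\cdot)$ is nonincreasing,
\[
\sum_{k<N}\varepsilon_k=\int_0^{\Gamma_n}\gamma(s)^{2H-1}ds+O(1)=\Lambda_n+O(1).
\]
We have $\Gamma_n\bar\nu_n(f)=\int_0^{\Gamma_n}f(\X_{\un s})\,ds$. On $[k,k+1]$,
Lemma \ref{l:scheme} gives $|f(\X_{\un s})-f(\X_s)|\le K_k\gamma(k)^\beta$, and
$\gamma(k)^\beta=o(\varepsilon_k)$. The intervals $[0,k_0]$ and $[N,\Gamma_n]$
contribute $O_\PP(1)$, and so do the boundary terms of \eqref{decomp}. Since
$a_0=\nu(f)$, Lemma \ref{l:decomp} and Proposition \ref{p:bias} yield
\begin{multline*}
\Gamma_n\big(\bar\nu_n(f)-\nu(f)\big)
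=\sum_{q=1}^{q_0}S_N\big(a_q\cdot\wick{y_0(1)^{\otimes q}}\big)
+\big(S_NG^\flat+M_N\big)\\
+\big(\bb(f)+o_\PP(1)\big)\Lambda_n+O_\PP(1).
\end{multline*}
The variable $S_NG^\flat$ is a function of $Y$. So Propositions \ref{p:mart} and
\ref{p:gauss} show that $(S_NG^\flat+M_N)/\sqrt N$ converges in law to
$\mathcal N(0,\tau_1^2+\tau_2^2)$.

If $m\alpha>1$, then $m>q_0$ and the first sum vanishes. If $m\alpha\le1$, Lemma
\ref{l:poly} shows that the term $q=m$, divided by $\Sigma(N)$, converges in law
to $W$. In that case the terms $q>m$ and $S_NG^\flat+M_N$ are $o_\PP(\Sigma(N))$.
Since $\Sigma(N)\sim\Sigma(\Gamma_n)$, we have in all cases
\[
\Gamma_n\big(\bar\nu_n(f)-\nu(f)\big)
=\Sigma(\Gamma_n)\,W_n+\big(\bb(f)+o_\PP(1)\big)\Lambda_n,
\qquad W_n\xrightarrow{\ \mathcal L\ }W .
\]
This implies $(a)$ and $(b)$, also along subsequences. The variance of $W$ is
positive by Proposition \ref{p:mart} and Lemma \ref{l:poly}.\hfill$\Box$

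\medskip
\noindent\textbf{Proof of Corollary \ref{c:opt}.}
Here $\Sigma(T)=T^{1-\vartheta}$ and $2H\rho_*<1$. If
$\gamma_n=\gamma_1n^{-\rho_*}$, both $\Gamma_n^{-\vartheta}$ and
$\Lambda_n/\Gamma_n$ are equivalent to constant multiples of $n^{-\mathsf r}$. So
Theorem \ref{t:rate}$(a)$ applies.

For arbitrary steps, Jensen's inequality gives
$\Lambda_n/\Gamma_n\ge(\Gamma_n/n)^{2H-1}$. Hence
\[
\mathsf s_n:=\max\big(\Gamma_n^{-\vartheta},\Lambda_n/\Gamma_n\big)\ge n^{-\mathsf r}.
\]
By Theorem \ref{t:rate}, $(\bar\nu_n(f)-\nu(f))/\mathsf s_n$ converges in law,
along a subsequence, to $\ell_1W+\ell_2\bb(f)$, where $\ell_1,\ell_2\ge0$ and
$\max(\ell_1,\ell_2)=1$. If $\bb(f)\neq0$, this variable is not a.s.\ zero.
\hfill$\Box$

\end{document}
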